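# Pulsed Gap Protection for Heisenberg-Limited Squeezing of Multilevel Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathfrak{su}(D)$ exchange, combined with smooth pair-creation pulses and global rotations, generates Heisenberg-limited squeezing, $\xi^2=O(1/N)$, in qudit arrays of any dimension and power-law exponent, including diluted arrays. More generally, on a coupling graph with spectral gap $\lambda$, these controls reproduce any all-to-all two-body evolution of symmetric states with a slowdown $N^\epsilon/\lambda$, for every $\epsilon>0$. We also prove that Bogoliubov stability does not guarantee Heisenberg scaling for the constant gap-protected spin-1 Hamiltonian. For dipolar interactions in two dimensions and van der Waals interactions in three, that Hamiltonian obeys $\xi^2\ge (N\chi)^{-1/2}$, up to logarithms, once the protection strength $\chi$ exceeds the Bogoliubov threshold by a factor $N^\epsilon$. In this regime it needs a time at least of order $N$, up to logarithms, to reach the Heisenberg limit. The pulses need only $N^{1/2+\epsilon}$ and $N^{2/3+\epsilon}$, respectively. With an additional period-two superlattice, nearest-neighbor systems of linear size $L$ reach the Heisenberg limit in time $L^{1+\epsilon}$, which is optimal up to $L^\epsilon$.

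*Introduction.—* Spin squeezing turns entanglement into phase sensitivity that can be read out from a collective observable [1,2]. With all-to-all interactions, countertwisting [1] and its spin-1 analogue, spin-nematic pair creation [3], reach the Heisenberg scaling $\xi^2\propto1/N$. Interactions that decay with distance also excite spin waves, which degrade the squeezing. Ferromagnetic exchange counteracts this by opening a gap above the permutation-symmetric states [4,5].

Koyluoglu et al. [6] applied this protection to countertwisting. They found a squeezing time $L^z\ln N$, with $z=\min(2,\alpha-d)$ for couplings $r^{-\alpha}$ in $d<\alpha$ dimensions, and asked whether Lieb–Robinson bounds can be saturated. Bahamnia et al. [7] extended the mechanism to qudits. They concluded that Heisenberg scaling holds for all $d$ and $\alpha$ once the exchange stabilizes every finite-momentum Bogoliubov mode. Weaker protection [8] and numerically optimized global fields [9] have also been studied. The scaling laws in Refs. [6–8] rest on spin-wave theory and semiclassical simulations.

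Here we treat the full many-body dynamics analytically. We prove Heisenberg scaling for a pulsed protocol that uses only global control and runs within a factor $N^\epsilon$ of the Bogoliubov time. We then show that the constant Hamiltonian of Ref. [7], slowed to the same time scale, can miss the Heisenberg limit by a power of $N$. Finally, we use the pulses to nearly saturate the Lieb–Robinson bound for nearest-neighbor interactions.

*Model.—* We consider $N$ qudits with levels $|0\rangle,\dots,|D-1\rangle$, couplings $V_{ij}\ge0$ and initial state $\psi_0=|0\rangle^{\otimes N}$. The Hamiltonian is

$$H(t)=-K+g(t)H_{\rm pair},\qquad K=\sum_{i<j}V_{ij}(1-P_{ij}),\qquad H_{\rm pair}=\sum_{i<j}V_{ij}\Pi_{ij}. \tag{1}$$

Here $P_{ij}$ swaps two qudits and $\Pi=\sum_{a=1}^{D-1}|aa\rangle\langle00|+{\rm H.c.}$ Between pulses of $g$ we allow instantaneous global SU($D$) rotations.

For $D=3$, a change of basis turns $|11\rangle+|22\rangle$ into $|{+1},{-1}\rangle+|{-1},{+1}\rangle$. The constant drive $g=1/\chi$ is then the model of Ref. [7], with time measured at fixed exchange strength. The Floquet scheme proposed there tunes $g$ at fixed exchange, using global pulses.

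Let $V_0$ and $\bar V$ be the maximum and the mean of $\sum_jV_{ij}$ over $i$. Let $\lambda$ be the spectral gap of the graph Laplacian of $V$, and let $\mathcal P$ project onto the symmetric states. On periodic power-law lattices the Bogoliubov threshold is $\chi_{\rm bog}=V_0/\lambda-1$ [7].

We use the squeezing parameter of Ref. [7],

$$\xi^2=\min_{x,y}\frac{N(\delta y)^2\,{\rm Var}(X)}{|\langle[X,Y]\rangle|^2},\qquad X=\sum_ix_i,\quad Y=\sum_iy_i,$$

where $\delta y$ is the spectral width of the one-qudit generator $y$. It always satisfies $\xi^2\ge1/N$. We write $A\lesssim B$ if $A\le C(\ln N)^CB$ with $C$ independent of $N$.

*Collective limit.—* Evolving $\psi_0$ under $N^{-1}\sum_{i<j}\Pi_{ij}$ for a time $\frac12\ln N-O(1)$ gives $\xi^2=O(1/N)$. This behavior is well known [1,7], and App. D proves it for every $D$. The squeezed observable has norm $N$ but variance $O(1)$, so even a small leakage from the symmetric manifold can spoil the scaling.

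*Pulsed gap protection.—* Our main result makes this leakage smaller than any chosen power of $N$.

**Theorem 1.** Fix $D\ge2$, $\epsilon,r>0$ and a swap-symmetric Hermitian two-qudit operator $h$. Suppose that $V_0\lesssim\bar V$ and that $V_0/\lambda$ is at most polynomial in $N$. For large $N$ and $1\le\theta\le N$, there is a sequence of global rotations and smooth pulses with $|g|\le\lambda/V_0$, of total duration at most $\theta N^\epsilon/\lambda$, whose propagator $U$ satisfies, up to a global phase,

$$\Big\|\Big(U-e^{-i(\theta/N)\sum_{i<j}h_{ij}}\Big)\mathcal P\Big\|\le N^{-r}. \tag{2}$$

For $h=\Pi$ and $r=3$, the first and second collective moments agree with their all-to-all values up to $o(1)$. **Hence $\xi^2=O(1/N)$ is reached in time $N^\epsilon/\lambda$, with the same prefactor as in the all-to-all model.**

The proof has two parts. First, a smooth pulse somewhat longer than $1/\lambda$ dresses the state with virtual spin waves and then removes them, leaving a collective gate (App. B). This follows the strategy of many-body adiabatic theory [10], with an exponential ansatz as in coupled-cluster theory [11]. The new difficulty is that the gap closes with $N$. Appendix A controls the expansion on the scale $\lambda$, although the local energy scale $V_0$ may be polynomially larger.

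Second, the collective gate contains unwanted many-body terms. We cancel them with composite pulses in the spirit of Ref. [12], without reversing the sign of the exchange (App. C).

*Limit of the constant drive.—* Without this cancellation, Heisenberg scaling can fail even when all Bogoliubov modes at nonzero momentum are stable.

**Theorem 2.** Let $D=3$ and $g=1/\chi$ on a periodic lattice of $N=L^d$ sites, with minimum-image couplings $V_{ij}=r_{ij}^{-\alpha}$. Suppose that $0\le z<d$, and fix $\epsilon,r>0$. If $N^\epsilon\max(L^z,N^{1/2})\le\chi\le N$, then

$$\xi^2(t)\gtrsim(N\chi)^{-1/2}\qquad\text{for all }0\le t\le N^r. \tag{3}$$

The proof is in App. E, and the physical picture is as follows. Let $s$ be the fraction of atoms in the levels $\pm1$. In units of the collective squeezing rate, virtual pairs shift the energy by $\beta(2-6s+5s^2)$, with $\beta\sim N/\chi$. Energy conservation then forces the pair phase $\varphi$ to obey $N\cos\varphi=\beta(6-5s)/(1-s)$. Since this phase depends on $s$, the state bends in phase space, and no linear observable stays squeezed along all of it.

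In the range of Theorem 2, Heisenberg scaling therefore requires $\chi\gtrsim N$. It also requires a finite fraction of the atoms to leave $|0\rangle$, which takes a time $\gtrsim\chi$. For two cases of experimental interest this gives:

| $(d,\alpha)$ | $\chi_{\rm bog}$ | Constant drive at $\chi=N^\epsilon\chi_{\rm bog}$ | Time to $\xi^2=O(1/N)$, constant $\chi\ge N^\epsilon\chi_{\rm bog}$ | Time to $\xi^2=O(1/N)$, pulsed |
|---|---|---|---|---|
| $(2,3)$ | $N^{1/2}$ | $\xi^2\gtrsim N^{-3/4-\epsilon/2}$ | $\gtrsim N$ | $N^{1/2+\epsilon}$ |
| $(3,6)$ | $N^{2/3}$ | $\xi^2\gtrsim N^{-5/6-\epsilon/2}$ | $\gtrsim N$ | $N^{2/3+\epsilon}$ |

Thus $\chi>\chi_{\rm bog}$ is not a sufficient condition for Heisenberg scaling. The bound is asymptotic and does not cover a fixed ratio $\chi/\chi_{\rm bog}$, so it does not contradict the finite-size simulations of Ref. [7]. It makes no claim about spin-1/2 countertwisting.

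*Site dilution.—* Theorem 1 does not need translation invariance. For $\alpha\le d+2$, every configuration that fills a fixed fraction of the lattice has $\lambda\gtrsim L^{-z}$ and $V_0\lesssim\bar V$. For larger $\alpha$, the same holds at unit filling and, with high probability, at random filling (App. F). Diluted arrays therefore reach $\xi^2=O(1/N)$ in time $L^zN^\epsilon$. The pulse amplitudes depend on the configuration, which must be known.

*Beyond the gap time.—* Because the graph in Theorem 1 is general, we can also synthesize one with a larger gap.

**Corollary.** Consider a periodic nearest-neighbor lattice with even $L$. Suppose that, along each axis, the even or the odd bonds of Eq. (1) can be switched on alone. Then $\xi^2=O(1/N)$ is reached in time $L^{1+\epsilon}$.

We use layers of swaps [13] to emulate a sparse power-of-two graph, of the kind introduced for metrology in Ref. [14] (App. F). The time improves on the $L^2\ln N$ of Refs. [6,7] and needs no single-site addressing. Heisenberg scaling requires correlations over distances of order $L$, which take a time of order $L$ to form from a product state [15]. This answers the question of Ref. [6] for nearest-neighbor interactions, up to the factor $L^\epsilon$.

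*Conclusions.—* Global control and $\mathfrak{su}(D)$ exchange suffice to emulate collective qudit dynamics, including Heisenberg-limited squeezing, at essentially the rate set by the one-particle gap. A constant drive can fall short because it leaves the energy shifts of virtual spin waves uncorrected. Our statements are asymptotic and neglect decoherence, and the constants grow rapidly as $\epsilon\to0$. Finding short sequences for realistic array sizes remains open.

**References**

[1] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
[2] D. J. Wineland et al., Phys. Rev. A **46**, R6797 (1992).
[3] C. D. Hamley et al., Nat. Phys. **8**, 305 (2012).
[4] A. M. Rey et al., Phys. Rev. A **77**, 052305 (2008).
[5] M. A. Perlin, C. Qu, and A. M. Rey, Phys. Rev. Lett. **125**, 223401 (2020).
[6] N. U. Koyluoglu et al., arXiv:2506.16973.
[7] S. Bahamnia, S. Chaudhary, A. Duha, and T. Bilitewski, arXiv:2610.02314.
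[8] A. Duha, L. Cartwright, and T. Bilitewski, arXiv:2611.35113.
[9] A. Li, L.-N. Wu, and L. You, arXiv:2603.29737.
[10] S. Bachmann, W. De Roeck, and M. Fraas, Phys. Rev. Lett. **119**, 060201 (2017).
[11] F. Coester and H. Kümmel, Nucl. Phys. **17**, 477 (1960).
[12] K. R. Brown, A. W. Harrow, and I. L. Chuang, Phys. Rev. A **70**, 052318 (2004).
[13] I. D. Kivlichan et al., Phys. Rev. Lett. **120**, 110501 (2018).
[14] S. Kuriyattil et al., arXiv:2412.10010.
[15] S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
[16] P. Caputo, T. M. Liggett, and T. Richthammer, J. Amer. Math. Soc. **23**, 831 (2010).
[17] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Ch. VIII.
[18] I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin, Ann. Probab. **43**, 2332 (2015).
[19] C. Bloch, Nucl. Phys. **6**, 329 (1958).
[20] K. Mizuta, T. N. Ikeda, and K. Fujii, arXiv:2410.14243.

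# Supplemental Material

We give estimates for the exchange generator (App. A), prove Theorem 1 (Apps. B and C), treat the collective limit (App. D), prove Theorem 2 (App. E), and derive the statements on dilution and transport (App. F). Expansion orders and the number of sites per term stay fixed as $N\to\infty$. "Bounded" means $\lesssim1$.

## A. Estimates for the Exchange Generator

A *kernel* is a function of tuples $Z=(z_1,\dots,z_k)$ of distinct sites. Let $\sigma_{ij}$ exchange the sites $i$ and $j$, let $v_{ij}=V_{ij}/\lambda$, and define

$$\nabla_{ij}u(Z)=u(\sigma_{ij}Z)-u(Z),\qquad \mathcal L=-\sum_{i<j}v_{ij}\nabla_{ij},\qquad R=(1+\mathcal L)^{-1}.$$

The matrices $e^{-t\mathcal L}$ and $R$ are symmetric and stochastic, and they commute with summing over coordinates. Let $E$ be the uniform average. For any nonnegative weights, the interchange process has the same spectral gap as the one-particle random walk [16]. Hence $\mathcal L\ge1-E$ for every $k$.

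With the marginals $f_a(x)=\sum_{Z:z_a=x}|f(Z)|$, set

$$\|f\|_{\rm loc}=\max_{a,x}f_a(x),\qquad \|f\|_*=\max_{a,x}(Rf_a)(x).$$

We use the same norms for tuples with repeated sites. They satisfy $\|f\|_1/N\le\|f\|_*\le\|f\|_{\rm loc}$ and $\|Rf\|_{\rm loc}\le\|f\|_*$. Call $f$ *controlled* if $\|f\|_*\lesssim1$. Call $u$ *regular* if $u=Rf$ with $f$ controlled.

We need Liggett's negative-correlation inequality [17]. For $F\ge0$,

$$(e^{-t\mathcal L}F)(x,y)\le\sum_{x'\ne y'}F(x',y')\rho_t(x')\rho_t(y'),\qquad \rho_t=e^{-t\mathcal L}(\delta_x+\delta_y). \tag{S1}$$

It follows from the maximum principle, because $(\partial_t+\mathcal L)[\rho_t(x')\rho_t(y')]=v_{x'y'}[\rho_t(x')-\rho_t(y')]^2\ge0$.

**Lemma 1.**

(a) If $f$ is controlled, then $Ef$ and $\mathcal L^{-1}(1-E)f$ are regular.

(b) If $u$ is regular and $G\ge0$ is a controlled function of one site, then $|u(Z)|G(z_b)$ is controlled for each $b$.

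(c) If $u_1,\dots,u_m$ are regular and $m\ge2$, then $\sum_{i<j}v_{ij}\prod_l|\nabla_{ij}u_l(Z_l)|$ is a controlled function of $(Z_1,\dots,Z_m)$.

*Proof.* (a) The kernel $Ef=REf$ has marginals at most $\|f\|_1/N$. Next,
$$\mathcal L^{-1}(1-E)f=R\sum_{n\ge0}R^n(1-E)f.$$
Each summand has $*$-norm at most $2\|f\|_*$. By the spectral gap, it also has $*$-norm at most $2^{-n}N^{1+k/2}\|f\|_*$. The sum is therefore $O(\ln N)\|f\|_*$.

(b) The $b$-th marginal is at most $\|u\|_{\rm loc}G$. For $a\ne b$, write $u=Rf$ and let $f_{ab}$ be the two-site marginal of $|f|$. Fix a site $o$, and put $R'=(\frac12+\mathcal L)^{-1}=\sum_{n\ge0}2^{-n}R^{n+1}$ and $w=R'\delta_o$. Then

$$w\ge R\delta_o,\qquad e^{-t\mathcal L}w\le e^{t/2}w,\qquad R'G\le2\|G\|_*.$$

By Eq. (S1), $R$ applied to the $a$-th marginal and evaluated at $o$ is at most

$$\langle f_{ab},R(w\otimes G)\rangle\le4\|G\|_*\sum_{x,y}f_{ab}(x,y)[w(x)+w(y)]\le16\|G\|_*\|f\|_*.$$

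(c) We bound gradients by entropy production, as in Ref. [18]. By linearity we may take each $u=Rf$ with $f\ge0$. Adding $N^{-k}$ to $f$ leaves $\nabla u$ unchanged and makes $|\ln u|\lesssim1$. The inequality $(\sqrt y-\sqrt x)^2\le y\ln(y/x)-y+x$ gives

$$I_u:=\sum_{i<j}v_{ij}(\nabla_{ij}\sqrt u)^2\le-\mathcal L(u\ln u-u)+(f-u)\ln u.$$

Take a marginal, apply $R$, and use $R\mathcal L=1-R$. This shows that $I_u$ is controlled.

Let $D_{ij}=\sum_Z|\nabla_{ij}u_2(Z)|$. Only tuples that meet $\{i,j\}$ contribute, so $D_{ij}\lesssim1$. The same bound disposes of $u_3,\dots,u_m$. By symmetry under $\sigma_{ij}$ and Cauchy–Schwarz,
$$D_{ij}^2\lesssim\sum_{Z\ni i}(\nabla_{ij}\sqrt{u_2})^2.$$
Since $I_{u_2}$ is controlled, so is $G(i)=\sum_jv_{ij}D_{ij}^2$. Finally, $|\nabla u|\le2\sqrt u\,|\nabla\sqrt u|+(\nabla\sqrt u)^2$ gives

$$\sum_{i<j}v_{ij}|\nabla_{ij}u_1(Z)|D_{ij}\lesssim I_{u_1}(Z)+u_1(Z)\sum_bG(z_b).$$

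The right side is controlled by (b). This bounds the marginals in $Z_1$, and the others follow by relabeling. ∎

A *$k$-body operator* is a sum of $O(1)$ terms $\sum_Zf(Z)B_Z$, where $B$ acts on at most $k$ sites and $\|B\|\le1$. It is controlled or regular if its kernels are. On operators, $\nabla_{ij}O=P_{ij}OP_{ij}-O$, and $E$ averages over site permutations. Lemma 1 implies two closure rules.

1. A nested commutator of regular operators with one controlled operator is controlled.
2. For $m\ge2$, the sum $\sum_{i<j}v_{ij}O_1^{ij}\cdots O_m^{ij}$ is controlled if each $O_l^{ij}$ is $\nabla_{ij}$ of a regular operator, possibly inside nested commutators with regular operators.

Indeed, only overlapping tuples contribute to a commutator. The resulting kernel is therefore dominated by a controlled kernel, supplied in rule 2 by Lemma 1(c), times regular kernels that are each attached to an earlier site. Attaching $u(Y)$ to $f(Z)$ at $y_b=z_a$ multiplies the old marginals by at most $\|u\|_{\rm loc}$. The new marginals are those of $|u(Y)|f_a(y_b)$, which Lemma 1(b) controls.

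## B. A Single Pulse

Let $[\![B]\!]$ be $N$ times the average of $B_Z$ over all tuples. Call $F=\sum_{n=1}^p\delta^n[\![B_n]\!]$ *admissible* if each $B_n$ is Hermitian, bounded, independent of $\delta$, and acts on $n+1$ sites.

Fix a smooth function $\gamma$ with compact support in $(0,1)$ and unit integral. For bounded real $a$, consider the pulse

$$g(t)=a\,\delta^2\frac{\lambda}{V_0}\,\gamma(\delta\lambda t),\qquad 0\le t\le\frac1{\delta\lambda}. \tag{S2}$$

**Lemma 2.** For each $p$ there are $\delta_0\gtrsim1$ and an admissible $F$, with $B_1=a\bar V\Pi/(2V_0)$, such that for $0<\delta\le\delta_0$ the pulse propagator obeys

$$\|(U-e^{-iF})\mathcal P\|\lesssim N(V_0/\lambda)\,\delta^{p+1}. \tag{S3}$$

*Proof.* For any operator $S$, we have $P_{ij}e^S\mathcal P=e^{S+\nabla_{ij}S}\mathcal P$. The Dyson series of $e^{S+\nabla_{ij}S}e^{-S}$ then gives

$$Ke^S\mathcal P=\lambda\big[\Phi({\rm ad}_S)\mathcal LS-Q(S)\big]e^S\mathcal P,\qquad \Phi(x)=\frac{e^x-1}{x}, \tag{S4}$$

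where

$$Q(S)=\sum_{i<j}v_{ij}\sum_{m\ge2}\int_{0<x_1<\dots<x_m<1}\Delta_{ij}(x_1)\cdots\Delta_{ij}(x_m)\,d^mx,\qquad \Delta_{ij}(x)=e^{x\,{\rm ad}_S}\nabla_{ij}S.$$

With $\tau=\delta\lambda t$ and $A=H_{\rm pair}/V_0$, it follows that $[i\partial_\tau-H/(\delta\lambda)]e^S\mathcal P=\mathcal R\,e^S\mathcal P$, where

$$\mathcal R=\Phi({\rm ad}_S)\big[i\partial_\tau S+\delta^{-1}\mathcal LS\big]-\delta^{-1}Q(S)-\delta a\gamma A. \tag{S5}$$

*Recursion.* Write $S=\sum_{n\ge1}\delta^nS_n$ and $S_n^\perp=(1-E)S_n$, with $S_1^\perp=0$. Let $J_n$ be the coefficient of $\delta^n$ in
$$\Phi({\rm ad}_S)^{-1}[\delta a\gamma A+\delta^{-1}Q(S)].$$
Since $\nabla_{ij}S=O(\delta^2)$, it involves only $S_m$ with $m<n$. We cancel $\mathcal R$ order by order by setting

$$ES_n=-i\int_0^\tau EJ_n\,d\tau',\qquad S_{n+1}^\perp=\mathcal L^{-1}(1-E)\big(J_n-i\partial_\tau S_n^\perp\big).$$

Induction on $n$ gives three properties.

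- $J_n$ is controlled and $S_n$ is regular, by Lemma 1(a) and the closure rules. The dependence on $\tau$ enters through finitely many fixed smooth functions, so derivatives and integrals preserve these bounds.
- $J_n$, $ES_n$ and $S^\perp_{n+1}$ are $(n+1)$-body operators. Indeed, a factor $\nabla_{ij}S_m$ contributes at most $m$ sites, and ${\rm ad}_{S_m}$ adds at most $m$.
- $J_n$ and $S_n^\perp$ vanish near $\tau=0$ and $\tau=1$, because every term of $J_n$ contains $\gamma$ or some $\nabla_{ij}S_m$.

*Remainder.* Truncate to $S=\sum_{n\le p}\delta^nS_n+\delta^{p+1}S^\perp_{p+1}$. Then $\mathcal R$ is entire in $\delta$ and is $O(\delta^{p+1})$.

Suppose that the terms of $S$ act on at most $k$ sites, and that those touching any one site have total norm at most $\nu$. For $O$ acting on $k$ sites, counting overlaps gives
$$\|{\rm ad}_S^nO\|\le n!\,(2k\nu)^n\|O\|.$$
By regularity there is $\delta_0\gtrsim1$ such that $2k\nu\le\frac12$ on the circle $|\delta|=\delta_0$. On this circle, $e^{x\,{\rm ad}_S}$ at most doubles the norm of each term, and $\|\Delta_{ij}(x)\|=O(1)$. Hence $\|\mathcal R\|\lesssim NV_0/\lambda$ there. The Schwarz lemma gives $\|\mathcal R\|\lesssim N(V_0/\lambda)|\delta|^{p+1}$ inside the circle.

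We have $S(0)=0$, and $S(1)=:-iF$ is permutation invariant. Duhamel's formula yields
$$\|(U-e^{-iF})\mathcal P\|\le\exp(\max_\tau\|\mathcal R\|)-1.$$

It remains to check that $F$ is Hermitian. At fixed $N$, unitarity of $U$ implies $e^{iF^\dagger}e^{-iF}=1+O(\delta^{p+1})$ on symmetric states as $\delta\to0$. Every coefficient of $F$ is thus Hermitian on these states, and we may replace $B_n$ by its Hermitian part. This proves Eq. (S3), which is trivial when its right side is large. ∎

## C. Composite Pulses

*Collective algebra.* On symmetric states, $[\![B]\!]$ depends only on the *symbol* $B(u)=\langle u^{\otimes k}|B|u^{\otimes k}\rangle$, a function of unit vectors $u\in\mathbb C^D$. Let $\mathfrak p_k\subset\mathfrak p_{k+1}$ be the spaces of real $k$-site symbols. Their dimensions do not depend on $N$.

Two random tuples share more than one site with probability $O(N^{-2})$. For $B\in\mathfrak p_k$ and $B'\in\mathfrak p_l$ we therefore have $-i\big[[\![B]\!],[\![B']\!]\big]=[\![C]\!]$, where $C\in\mathfrak p_{k+l-1}$ differs by $O(\|B\|\|B'\|/N)$ from the Poisson bracket

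$$\{B,B'\}=-i\sum_a\big(\partial_{u_a}B\,\partial_{\bar u_a}B'-\partial_{u_a}B'\,\partial_{\bar u_a}B\big).$$

We use the standard decomposition of ${\rm End}({\rm Sym}^k\mathbb C^D)$. The complexification of $\mathfrak p_k$ is the direct sum of the irreducible SU($D$) modules generated by $1,\zeta,\dots,\zeta^k$, where $\zeta=\bar u_1u_0$. This has two consequences.

(i) The symbol of $\Pi$ is a nonzero element of the $\zeta^2$ module. Its rotations, together with $\mathfrak p_1$, therefore span $\mathfrak p_2$.

(ii) For $k\ge2$, the brackets $\{\mathfrak p_2,\mathfrak p_k\}$ span $\mathfrak p_{k+1}$ modulo constants. Indeed, their span is rotation invariant, $\{|u_1|^2,\zeta\}=-i\zeta$, and $\{|u_1|^2\zeta,\zeta^{j-1}\}=-i(j-1)\zeta^j$.

*Concatenation.* Let $F$ and $F'$ be admissible. Their Baker–Campbell–Hausdorff series $F''$, truncated at order $p$, is admissible, and

$$\|e^{-iF}e^{-iF'}-e^{-iF''}\|\lesssim N\delta^{p+1}.$$

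To see this, compare the generators $i(\partial_\delta W)W^\dagger$ of the two unitaries $W$. They agree through order $\delta^{p-1}$. The Taylor remainders are unitary conjugates of nested commutators and have norm $\lesssim N\delta^p$. Integrating in $\delta$ gives the claim.

A *word* is a sequence of boundedly many rotated pulses (S2) and rotations $e^{-i\delta[\![x]\!]}$, with $x\in\mathfrak p_1$ bounded. In each factor, $\delta$ may be replaced by $c\delta$ with $1\le c\lesssim1$. By Lemma 2 and concatenation, every word obeys Eq. (S3) for some admissible $F$, which we call its series. We ignore multiples of the identity.

**Lemma 3.** Every admissible $F$ is the series of a word.

*Proof.* We show by induction that any admissible series can be matched through order $n$. For $n=1$, this follows from (i) and $V_0\lesssim\bar V$.

Assume the claim for some $n<p$. By (ii), choose a basis $C_j=\{Q_j,B_j\}$ of $\mathfrak p_{n+2}$ modulo constants, with $Q_j\in\mathfrak p_2$ and $B_j\in\mathfrak p_{n+1}$. Take words $x_\pm$ and $y_\pm$ that match $\pm\delta[\![Q_j]\!]$ and $\pm\delta^n[\![B_j]\!]$ through order $n$.

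Their errors of order $n+1$ commute with everything at that order. The word $x_+^my_+^mx_-^my_-^m$ therefore has leading term

$$\delta^{n+1}m^2[\![C_j+e_j]\!],\qquad \|e_j\|\lesssim1/m+1/N.$$

A bounded $m$ makes $\|e_j\|$ smaller than any given constant. Exchanging $y_+$ and $y_-$ gives $-C_j$ with the same accuracy.

Every bounded vector is a combination of these approximations to $\pm C_j$, with bounded coefficients that are all at least 1. To find them, give all the negative vectors one large common coefficient and solve for the rest. We realize the coefficients by rescaling $\delta\to c\delta$, and the sum by concatenation. This yields a word with any prescribed bounded leading term of order $n+1$. Appending it corrects that order. ∎

*Proof of Theorem 1.* Choose $\delta$ within a factor of two of $N^{-\epsilon/3}$, with $\theta/\delta$ an integer. Apply Lemma 3 to $F=(\delta/N)\sum_{i<j}h_{ij}$, and repeat the word $\theta/\delta$ times. The duration is $\lesssim\theta/(\delta^2\lambda)$, and $|g|\lesssim\delta^2\lambda/V_0$.

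The ideal gates preserve the symmetric subspace, so the errors add up to $\lesssim\theta N(V_0/\lambda)\delta^p$. This is below $N^{-r}$ for a sufficiently large fixed $p$. ∎

## D. Squeezing in the Collective Limit

Use Schwinger bosons $b_a$, and let $n=N-b_0^\dagger b_0$. After rephasing the excited levels, the all-to-all evolution is $\dot\psi=G\psi$, with

$$G=\frac1{2N}\sum_{a\ge1}\big(b_a^{\dagger2}b_0^2-{\rm H.c.}\big).$$

The block of $G$ from $n$ to $n+2$ excitations has norm at most $(n+D)/2$. For $\mu\ge0$ this gives

$$[e^{\mu n},G]\le2\sinh\mu\,(n+D)e^{\mu n},\qquad \langle n\rangle_t\le De^{2t}.$$

Let $\zeta=(b_1^\dagger b_0-b_0^\dagger b_1)\psi$. The state is O($D-1$) invariant, so $b_a^\dagger b_1\psi=b_1^\dagger b_a\psi$ for $a\ge1$. Using this in the commutator with $G$, we find

$$\dot\zeta=G\zeta-\Big(1-\frac{2n}N\Big)\zeta-\frac1N\big[b_1^\dagger b_0+(D-1)b_0^\dagger b_1\big]\psi.$$

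Let $\dot\mu=-2\sinh\mu-4/N$ with $\mu(0)=1$. Then $\mu\ge0$ up to a time $\frac12\ln N-O(1)$, and $\int2\sinh\mu\,dt\le1$ on this interval. In the norm $\|\phi\|_\mu=\|e^{\mu n/2}\phi\|$, the terms proportional to $n$ have a nonpositive sum. Hence $\|\psi\|_\mu^2\le e^D$ and

$$\frac d{dt}\|\zeta\|_\mu\le(D\sinh\mu-1)\|\zeta\|_\mu+O(1).$$

It follows that $\|\zeta\|=O(\sqrt Ne^{-t}+1)$. Take $t=\frac12\ln N-C$ with $C$ a large constant. Then $X=i(b_1^\dagger b_0-b_0^\dagger b_1)$ has variance $O(1)$, and $\langle n\rangle\le N/4$. For $Y=b_1^\dagger b_0+b_0^\dagger b_1$,
$$|\langle[X,Y]\rangle|=2\langle b_0^\dagger b_0-b_1^\dagger b_1\rangle\ge N.$$
Thus $\xi^2=O(1/N)$. ∎

## E. Lower Bound for the Constant Drive

After rescaling time, the Hamiltonian is $A-K/(\eta\lambda)$, with $\eta=V_0/(\chi\lambda)$. Write $A=\bar A+W$, where

$$\bar A=EA,\qquad W=\sum_{i<j}w_{ij}\Pi_{ij},\qquad w_{ij}=\frac{V_{ij}}{V_0}-\frac1{N-1}.$$

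The one-magnon dispersion is $\omega_{\mathbf q}=\sum_{\mathbf r\ne0}r^{-\alpha}(1-\cos\mathbf q\cdot\mathbf r)$. The nearest neighbors and the distances $r\le1/|\mathbf q|$ give $\omega_{\mathbf q}\ge c|\mathbf q|^z$. Define $m_j=\sum_{\mathbf q}(1+\omega_{\mathbf q}/\lambda)^{-j}$. Then $1\le m_2\le m_1\le N$ and, since $z<d$,

$$\eta m_1\lesssim N/\chi,\qquad \kappa:=\eta\sqrt{m_2}\lesssim\max(L^z,N^{1/2})/\chi\le N^{-\epsilon}. \tag{S6}$$

### 1. The dressed symmetric manifold

We construct a wave operator in the sense of Ref. [19]. We seek $S=\sum_{n\ge1}\eta^nS_n$ with $ES_n=0$, and a permutation-invariant $M=\sum_{n\ge0}\eta^nM_n$, such that

$$A-\eta^{-1}\big[\Phi({\rm ad}_S)\mathcal LS-Q(S)\big]=e^{{\rm ad}_S}M.$$

At order $n$, this equates $\mathcal LS_{n+1}+M_n$ to a controlled operator built from lower orders. By Lemma 1(a), the $S_n$ have regular, translation-invariant kernels of zero mean, and $\|M_n\|\lesssim N$. In particular, $S_1=\mathcal L^{-1}W$. All these operators conserve magnetization. By Eq. (S4),
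$$[A-K/(\eta\lambda)]e^S\mathcal P=e^SM\mathcal P$$
as formal power series.

We claim that any $n\ge1$ operators $O_l$, chosen among the $S_m$ and $S_m^\dagger$, satisfy

$$\|\mathcal PO_1\cdots O_n\mathcal P\|\lesssim m_2^{n/2},\qquad \|\mathcal PWO_1\cdots O_n\mathcal P\|\lesssim m_1m_2^{(n-1)/2}. \tag{S7}$$

Let $u=Rf$ be one of their kernels. By translation invariance, $\|f\|_{\rm loc}=\|f\|_*$. Equation (S1) gives $e^{-t\mathcal L}f_{ab}\lesssim N^{-1}\sum_{\mathbf q}e^{-t\omega_{\mathbf q}/\lambda}$. The two-site marginals of $|u|$ therefore obey

$$\|u_{ab}\|_\infty\lesssim m_1/N,\qquad \|u_{ab}\|_2^2\le\langle f_{ab},R^2f_{ab}\rangle\lesssim m_2.$$

The $\ell^2$ bound also holds for marginals on more sites, since summing a nonnegative function over a coordinate cannot decrease its $\ell^2$ norm.

Between projectors $\mathcal P$, a product of terms $B_Z$ depends only on which site indices coincide. By inclusion–exclusion, the coefficient of each coincidence pattern is a fixed combination of unrestricted sums in which some indices are identified. In such a sum, first sum over the indices that occur in only one kernel. The result vanishes unless every kernel retains at least two indices, because all signed one-site marginals are zero. Each remaining index occurs in at least two kernels. Hölder's inequality then bounds the sum by the product of the $\ell^2$ norms. This proves the first estimate.

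For the second, fix the indices $i,j$ of $w$. Both must be shared with other kernels, since $w$ has zero row sums. Apply Hölder's inequality to the other indices. A kernel contributes $\lesssim m_1/N$ if it contains both $i$ and $j$, $\lesssim\sqrt{m_2/N}$ if it contains one, and $\lesssim\sqrt{m_2}$ in all cases. Either one kernel contains both indices, or two kernels contain one each. Since $\sum_{i\ne j}|w_{ij}|\le2N$, the second estimate follows. Both estimates hold for the coefficient of each pattern separately.

Let $\Omega$ be $e^S\mathcal P$ truncated after order $p+1$, and truncate $M$ after order $p$. By Eq. (S7),

$$\|\Omega-\mathcal P\|\lesssim\kappa,\qquad \big\|[A-K/(\eta\lambda)]\Omega-\Omega M\big\|\lesssim N\kappa^{p+1}.$$

For large fixed $p$, the second error is negligible up to time $N^r$. Projecting with $\mathcal P$ shows that

$$M'=\bar A+\mathcal PW\Omega\,(\mathcal P\Omega)^{-1}$$

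equals $(\mathcal P\Omega)M(\mathcal P\Omega)^{-1}$ up to a negligible error. We may replace the inverse by a truncated Neumann series. Since $\Omega$ is nearly isometric, Duhamel's formula gives, for $t\le N^r$,

$$\|e^{-iM't}\|\le2,\qquad \|\psi(t)-c'\|=o(1),\qquad c':=e^{-iM't}\psi_0. \tag{S8}$$

### 2. The effective Hamiltonian

Both $w$ and $\mathcal L^{-1}w$ have zero row sums. Sorting pairs of bonds by their overlap gives

$$\eta\,\mathcal PWS_1\mathcal P=\beta\,\mathcal P\big(\Pi_{12}^2-2\Pi_{12}\Pi_{13}+\Pi_{12}\Pi_{34}\big)\mathcal P,\qquad \beta=\eta\sum_{i<j}w_{ij}(\mathcal L^{-1}w)_{ij}.$$

On two-site kernels, $\|\mathcal L\|\le4V_0/\lambda$. Hence $\beta\ge\sum_{i<j}w_{ij}^2/(4\chi)\gtrsim N/\chi$. Equations (S6) and (S7) also give $\beta\lesssim N/\chi\le N^{1/2}$.

We work in the zero-magnetization basis $|k\rangle=|k,N-2k,k\rangle$. Let $s=2k/N$ and $T=b_+^\dagger b_-^\dagger b_0^2$, so that $\bar A=(T+T^\dagger)/(N-1)$. Up to $O(1/N)$, the projections of $\Pi_{12}^2$, $\Pi_{12}\Pi_{13}$ and $\Pi_{12}\Pi_{34}$ are $2(1-s)^2+s^2$, $s(1-s)$ and $(2\bar A/N)^2$. By Eq. (S7), all higher orders are smaller than $\beta$ by a factor $\lesssim\kappa$. Therefore

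$$M'=\bar A+\beta\big[2-6s+5s^2+(2\bar A/N)^2+\rho\big],$$

where $\rho$ is a polynomial of fixed degree in $s$, $T/N^2$ and $T^\dagger/N^2$, with coefficients $o(1)$.

Let $\rho_0$ be its constant term. Then $\|[M'-\beta(2+\rho_0)]\psi_0\|\lesssim1$, and by Eq. (S8) the same holds for $c'$. In particular $\|\bar Ac'\|\lesssim\beta$, so $\|\beta(\bar A/N)^2c'\|\lesssim\beta^2/N\lesssim1$. We conclude that

$$\|M''c'\|\lesssim1,\qquad M''=\bar A+\beta(-6s+5s^2+\rho-\rho_0). \tag{S9}$$

### 3. Consequences of squeezing

Put $\sigma^2=N\xi^2(t)\ge1$. We must show that $\sigma^4\gtrsim\beta$, so we may assume $\sigma^4\le\beta$. Let $c=\mathcal P\psi(t)=\sum_kc_k|k\rangle$. By Eq. (S8), $\|c-c'\|=o(1)$ and $\|c\|=1-o(1)$.

The one-body density matrix of $\psi(t)$ is diagonal, with equal entries for $\pm1$. Only the part of the read-out that connects $|0\rangle$ to $|{\pm1}\rangle$ therefore contributes to the signal. This part is odd under $(-1)^{N_{+1}+N_{-1}}$ and the remainder is even, so the remainder only adds variance.

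Hence, for some $|v_+|^2+|v_-|^2=1$, the operator $X=\sum_\pm v_\pm b_\pm^\dagger b_0+{\rm H.c.}$ obeys $\|Xc\|\le\|X\psi(t)\|=O(\sigma)$. Set $a_1=b_+^\dagger b_0$ and $a_2=b_0^\dagger b_-$. The two magnetization components of $Xc$ have norms $\|(v_\pm a_1+\bar v_\mp a_2)c\|$. Removing the phase of $v_\pm$ from each and adding gives, for some angle $\varphi$,

$$\|y\|=O(\sigma),\qquad y:=(a_1-e^{-i\varphi}a_2)c. \tag{S10}$$

This has two consequences.

First, $c$ is spread out. Let $\ell_k=\sqrt{(k+1)(N-2k)}$ and
$$\pi_k=\prod_{j<k}\Big(\frac{N-2j}{N-2j-1}\Big)^{1/2},\qquad 1\le\pi_k^2\le C\sqrt{\frac N{N-2k+1}}.$$
The components of Eq. (S10) show that $|c_k|/\pi_k$ changes by at most $|y_k|/\ell_k$ from $k$ to $k+1$. We have $\sum_k\ell_k^{-2}\lesssim1/N$, and some $|c_k|^2\le2/N$. Cauchy–Schwarz then gives
$$|c_k|^2\lesssim\frac{\sigma^2}{\sqrt{N(N-2k+1)}}.$$
In the variable $x=\sqrt{1-s}$, any interval of length $\ell\ge N^{-1/2}$ thus carries weight $\lesssim\sigma^2\ell$.

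Second, $M''^\dagger$ acts on $c$ almost as a function of $s$. We have $T=a_2^\dagger a_1$, and both $a_j^\dagger a_j$ equal $N^2s(1-s)/2+O(N)$. Inserting Eq. (S10) and using $\beta\sigma/N\lesssim1$ gives

$$M''^\dagger c=s\,u(s)\,c+\frac{(a_2^\dagger-e^{i\varphi}a_1^\dagger)y}{N-1}+y',\qquad \|y'\|\lesssim1. \tag{S11}$$

Here $u=\mu x^2-\beta(1+\tilde\rho)$. The number $\mu=N\cos\varphi-5\beta$ is real, and $\tilde\rho$ is a polynomial in $s$ of fixed degree with coefficients $o(1)$.

### 4. Proof of Theorem 2

Regard $su$ as a polynomial in $x$, and let $\Delta(x)$ be the distance from $x$ to its complex roots. Define the cutoff

$$\vartheta=\min\{1,\max\{0,\Delta/\ell-1\}\},\qquad \ell=\sigma^{-2}(\ln N)^{-C}.$$

For large $C$, the spreading bound gives $\|(1-\vartheta)c\|\le\frac14$. Hence $|\langle\vartheta c,c'\rangle|\ge\frac12$.

On the support of $\vartheta$ we have $s\ge\ell$ and $|\partial_xu|=O(|u|/\ell)$. If $|u|\le\beta/4$, then $\mu x^2\ge\beta/2$, and so $|\partial_xu|\ge\beta/2$. In either case $|u|\gtrsim\beta\ell$. The function $\Gamma=\vartheta/(su)$ therefore satisfies

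$$|\Gamma|\lesssim\frac1{\beta s\ell},\qquad |\partial_x\Gamma|\lesssim\frac1{\beta s\ell^2}.$$

The matrix element of $\bar A$ between $k$ and $k+1$ is $O((k+1)x_k^2)$, and $x_k-x_{k+1}\le2/(Nx_k)$. Thus $\|[\bar A,\Gamma]\|\lesssim1/(\beta\ell^2)$. The commutator with $\beta\rho$ obeys the same bound with an extra factor $\beta/N$. Also,
$$\frac{\|\Gamma a_j^\dagger y\|}N\lesssim\sigma\max(|\Gamma|\sqrt s)\lesssim\frac1{\beta\ell^2}.$$
With Eq. (S11), these bounds give $\|M''^\dagger\Gamma c-\vartheta c\|\lesssim1/(\beta\ell^2)$. By Eq. (S9),

$$\frac12\le|\langle\vartheta c,c'\rangle|\lesssim|\langle\Gamma c,M''c'\rangle|+\frac1{\beta\ell^2}\lesssim\frac{\sigma^4}\beta.$$

Thus $\sigma^4\gtrsim N/\chi$, which is Eq. (3). ∎

## F. Diluted Arrays and Superlattice Transport

*Dilution.* Suppose that $N\ge\varrho L^d$ sites are occupied, with $\varrho>0$ fixed. Comparison with the complete graph gives $\lambda\ge N\min V_{ij}\gtrsim L^{d-\alpha}$.

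At unit filling, comparison with the nearest-neighbor lattice gives $\lambda\gtrsim L^{-2}$. At random filling, divide the lattice into cubes of side $C\ln L$. With high probability every cube is occupied. Atoms in the same or adjacent cubes have couplings $\gtrsim1$, so comparison with the grid of cubes again gives $\lambda\gtrsim L^{-2}$.

For $\alpha\le d$, we have $V_0\lesssim L^{d-\alpha}\lesssim\bar V$. For $\alpha>d$, we have $V_0=O(1)$, and a fixed fraction of the atoms has a neighbor within distance $O(1)$. Thus $V_0\lesssim\bar V$ in both cases.

*Proof of the Corollary.* Along each axis, let the matching $\mathcal M_a$ pair every even coordinate $x$ with $x+a$. Take $a\in\{-1,1,5,9,17,\dots\}$ with $a<L$, and give all these bonds unit weight.

Products of two matchings shift the even and odd sublattices oppositely, by any power of two below $L$. The union of the matchings is therefore a Cayley graph of a product of dihedral groups, with degree and diameter $O(\ln L)$. For a Cayley graph, $\lambda\ge{\rm diam}^{-2}$. This follows by writing each group element as a product of generators and applying Cauchy–Schwarz. Theorem 1 thus gives a squeezing sequence of duration $\lesssim N^\epsilon$ on this graph.

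We split each pulse into evolutions under single matchings, using a product formula of order $p$. For a step $\Delta t$, its error is $O(\Delta t^{p+1})$ times a sum of norms of $p$-fold nested commutators and time derivatives of the terms [20]. Here that sum is $\lesssim N$. For large fixed $p$, a number $\lesssim N^{2\epsilon}$ of layers achieves total error $N^{-3}$. Negative time steps cost $O(1)$ each, because on an isolated bond the exchange commutes with $\Pi$ and generates a periodic evolution.

The matchings $\mathcal M_{\pm1}$ are physical bonds. A layer of swaps on $\mathcal M_1$, followed by one on $\mathcal M_{-1}$, moves the even qudits by $+2$ and the odd qudits by $-2$. After $j$ repetitions, the pairs of $\mathcal M_{4j+1}$ sit on the bonds of $\mathcal M_1$. We apply the gate and undo the swaps.

Each layer thus takes time $O(L)$, and the total time is $\lesssim LN^{2\epsilon}$. Since $\epsilon$ is arbitrary, the Corollary follows. ∎
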